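# The Price of Edge Privacy for Matchings, Cores, and Components under Continual Observation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study mechanisms that receive $T$ edge updates to an $N$-vertex graph and publish a statistic after each update, subject to event-level differential privacy. For the size of a maximum matching, the optimal additive error was known to lie between $\Omega(T^{1/4})$ and $\tilde O(T^{1/3})$ (Raskhodnikova and Steiner; Epasto et al.; Aryanfard et al.).

We show that the exponent is $1/3$, even for insertion-only streams of bipartite graphs of maximum degree 3. For large $N$ and the usual range of privacy parameters, the optimal error is $\Theta\big((T\log(1/\delta)/\varepsilon^2)^{1/3}\big)$. The same approach closes the corresponding gap for the core number of a vertex. Under pure differential privacy with constant $\varepsilon$, we show that the matching size and the number of connected components of a fully dynamic graph require error $\min\{\sqrt T,N\}^{1-o(1)}$, which is optimal up to the $o(1)$ term.

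The proofs build on the sequential embedding technique of Jain et al. Our reductions use the graph as a circuit that computes on the sensitive edges and can be cheaply rewired between queries.

## 1 Introduction

Contact networks, marketplaces, and communication graphs change constantly, and their edges are often confidential. Differential privacy [DMNS] allows statistics of such graphs to be published while each edge stays hidden. In the *batch model*, a statistic that changes by at most 1 when an edge is added can be released with error $O(1/\varepsilon)$. In the *continual release model* of Dwork et al. [DNPR] and Chan et al. [CSS], an estimate is due after each of $T$ updates, and the whole sequence of estimates must be private.

Jain, Raskhodnikova, Sivakumar, and Smith [JRSS] showed that this can cost a polynomial factor. For the largest of several attribute sums, the optimal error is about $T^{1/3}$ under approximate differential privacy and about $T^{1/2}$ under pure differential privacy. Their technique is now called *sequential embedding*. The sensitive data is streamed once, and public updates then steer the statistic through the answers to many batch queries. Periodic recomputation achieves the same two rates.

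For graph statistics, Raskhodnikova and Steiner [RS] showed that recomputation is optimal under *item-level* privacy, which hides the entire history of an edge. Under *event-level* privacy, which hides one update, they and Epasto et al. [ELMZ] obtained only $\Omega(T^{1/4})$ for matching size and connected components. Raskhodnikova and Steiner closed the gap for a restricted class of "output-determined" mechanisms and left it open in general. Aryanfard et al. [AHSS] extended the $T^{1/4}$ bound for matchings to insertion-only streams, where the same gap remains. They also left a polynomial gap for core numbers.

### 1.1 Our Contributions

We close the gap for matching size: as a function of $T$, event-level privacy with insertions alone is as costly as item-level privacy with insertions and deletions. We also close the gap for core numbers under approximate privacy, and we determine the exponent for connected components under pure privacy. Table 1 summarizes the results.

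| Statistic | Streams | Privacy | Previous lower bound | **Our lower bound** | Upper bound |
|---|---|---|---|---|---|
| Matching | insertion-only | $\delta>0$ | $\min\{T,N\}^{1/4}$ [AHSS] | $\min\{T,N\}^{1/3}$ | $\min\{T,N\}^{1/3}$ [AHSS] |
| Matching | fully dynamic | $\delta>0$ | $\min\{T^{1/4},\sqrt N\}$ [RS] | $\min\{T^{1/3},\sqrt N\}$ | $\min\{T^{1/3},N\}$ [RS] |
| Core number | insertion-only | $\delta>0$ | $\min\{T^{1/8},N^{1/4}\}$ [AHSS] | $\min\{T^{1/6},N^{1/3}\}$ | $\min\{T^{1/6},N^{1/3}\}$ [AHSS] |
| Matching | insertion-only | $\delta=0$ | $\min\{T,N\}^{1/4}$ [AHSS] | $\min\{T,N\}^{1/2-o(1)}$ | $\min\{T,N\}^{1/2}$ (Thm. 5.2) |
| Matching, components | fully dynamic | $\delta=0$ | $\min\{T^{1/4},\sqrt N\}$ [RS, ELMZ] | $\min\{\sqrt T,N\}^{1-o(1)}$ | $\min\{\sqrt T,N\}$ [RS] |

*Table 1: Additive error under event-level privacy, for constant $\varepsilon$ and with logarithmic factors omitted. Our lower bounds are Theorem 3.1 (first three rows) and Theorem 4.1 (last two rows).*

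Earlier event-level reductions for these statistics store $n$ secret bits and ask $\Theta(n)$ inner-product queries, which forces error $\sqrt n$. They spend at least $n$ updates per query, so they stop at $T^{1/4}$. Our reduction spends $O(\sqrt n)$ updates per query on average, which is the same order as the error it forces.

We achieve this by letting a maximum flow add up the secret bits along a binary tree. A sum of $r$ random signs is usually of order $\sqrt r$. It can therefore be carried by a bundle of about $\sqrt r$ wires, and it can be negated by rewiring that bundle. We enumerate the rows of the Hadamard matrix so that most rewiring happens near the root, where there are few bundles. All $n$ rows together cost $O(n^{3/2})$ updates.

For pure privacy, the secret edges encode a Reed–Muller codeword of length $n$. Every symbol of the codeword can be recomputed from $n^{1-o(1)}$ disjoint sets of other symbols. With $O(n)$ updates, we run all these computations at once on disjoint paths. Each query thus reveals a bit with margin $n^{1-o(1)}$, and a packing argument applies.

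Two questions about these statistics remain open for $\delta>0$. We do not improve the $T^{1/4}$ bound for connected components, and our bound for fully dynamic matching is tight only when $N=\tilde\Omega(T^{2/3})$.

### 1.2 Further Related Work

**Continual release.** Fichtenberger et al. [FHO] obtain polylogarithmic additive error for insertion-only matching when a multiplicative error is also allowed. We consider purely additive error. The inner-product reduction behind the $T^{1/4}$ bounds comes from work on distinct elements by Jain et al. [JKRSS]. Recent tight lower bounds for continual counting [BDL, HL] concern polylogarithmic error.

**Techniques we borrow.** Reconstruction attacks are due to Dinur and Nissim [DN], and the attack with Hadamard queries is due to Dwork and Yekhanin [DY]. Our tree follows the recursion of the fast Walsh–Hadamard transform. Gaining a $\log(1/\delta)$ factor through group privacy follows Steinke and Ullman [SU].

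Packing arguments appear in [HT], and De [De] applies them to nonlinear queries. Decoding polynomials along lines is classical; see [Y]. Computing a parity with two crossing paths is a standard device in dynamic connectivity lower bounds [HF].

The idea of undoing a query by further insertions appears in [JRSS] and, for graphs, in [AHSS]. Our core-number gadget refines the one in [AHSS].

## 2 Definitions

### 2.1 Preliminaries on Differential Privacy

**Definition 2.1** ([DMNS]). Fix a symmetric neighbor relation on inputs. An algorithm $\mathcal A$ is *$(\varepsilon,\delta)$-differentially private (DP)* if, for all neighbors $x,x'$ and all events $O$,
$$\Pr[\mathcal A(x)\in O]\le e^\varepsilon\Pr[\mathcal A(x')\in O]+\delta.$$

Post-processing preserves this property. Iterating the definition and using $e^\varepsilon-1\ge\varepsilon$ gives the following.

**Lemma 2.2** (Group privacy). If $\mathcal A$ is $(\varepsilon,\delta)$-DP and $x,x'$ are joined by a chain of at most $\ell$ neighboring pairs, then
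$$\Pr[\mathcal A(x)\in O]\le e^{\ell\varepsilon}\big(\Pr[\mathcal A(x')\in O]+\delta/\varepsilon\big).$$

### 2.2 The Continual Release Model and Problem Definitions

A *stream* starts from the empty graph on $[N]$ and has $T$ updates. Each update inserts an absent edge, deletes a present edge, or is a no-op $\bot$. Let $G_t$ be the graph after $t$ updates. A *mechanism* outputs a number $a_t$ after each update. A *fully dynamic* mechanism handles all streams, and an *insertion-only* mechanism handles streams without deletions.

**Accuracy.** A mechanism is *$\alpha$-accurate* for a statistic $f$ if, on every stream it handles, $\max_t|a_t-f(G_t)|\le\alpha$ with probability at least $2/3$.

**Privacy.** Two streams are neighbors if one is obtained from the other by replacing an insertion with $\bot$, where no other update touches the inserted edge. A mechanism is $(\varepsilon,\delta)$-DP if its output sequence satisfies Definition 2.1. Such streams are also neighbors under the event-level definitions of [RS, ELMZ, AHSS], so our lower bounds apply to those definitions. The bounds hold even if the mechanism sees the whole stream in advance.

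**Problems.** We consider three statistics:

- $\mathsf{Match}(G)$ is the size of a maximum matching.
- $\mathsf{CC}(G)$ is the number of connected components.
- $\mathsf{Core}(G)$ is the largest $k$ such that a fixed vertex $v^*$ lies in a subgraph of minimum degree at least $k$.

### 2.3 Schedules

All our reductions pass through the following batch problem.

**Definition 2.3.** A *schedule* consists of a vertex set $V$, a set $F$ of vertex pairs called *slots*, and sets of vertex pairs $H_1,\dots,H_k$ called *stages*, each disjoint from $F$. With $H_0=\emptyset$, its *size* is
$$L=|V|+|F|+\sum_{j=1}^k|H_j\,\triangle\, H_{j-1}|.$$
It is *increasing* if $H_1\subseteq\dots\subseteq H_k$, and *bipartite* if $F\cup\bigcup_jH_j$ is bipartite.

An algorithm for a schedule receives a set $X\subseteq F$. Two inputs are neighbors if they differ in one slot. The algorithm is *$\alpha$-accurate* for $f$ if, for every $X$, with probability at least $2/3$ it estimates all the values $f(V,H_j\cup X)$ within $\alpha$.

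**Lemma 2.4** (Sequential embedding). Let $\mathcal M$ be an $(\varepsilon,\delta)$-DP, $\alpha$-accurate mechanism for $f\in\{\mathsf{Match},\mathsf{CC},\mathsf{Core}\}$. A schedule of size $L$ has an $(\varepsilon,\delta)$-DP, $\alpha$-accurate algorithm for $f$ in each of the following cases.

1. $T\ge L$ and $N\ge|V|$, and either $\mathcal M$ is fully dynamic or the schedule is increasing.
2. $f=\mathsf{Match}$, the schedule is bipartite, and $\min\{T,N\}\ge9L$. Here $\mathcal M$ need only handle insertion-only streams of bipartite graphs of maximum degree 3.

*Proof.* For Item 1, spend one step on each slot, inserting it if it belongs to $X$ and sending $\bot$ otherwise. Then move through $H_1,\dots,H_k$, record the output of $\mathcal M$ at the end of each stage, and pad the stream with $\bot$. Neighboring sets give neighboring streams. Unused vertices add $N-|V|$ to $\mathsf{CC}$ and do not affect the other statistics.

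For Item 2, define a *link* to be either a slot or a pair $(e,I)$, where $I$ is a maximal interval of stages containing the edge $e$. There are at most $L$ links. Replace every vertex $w$ that meets $d_w\ge1$ links by a path on $2d_w-1$ vertices. The $d_w$ vertices in odd positions are its *ports*, one for each link.

The stream first inserts all these paths. It then spends one step on each slot, joining its two ports if the slot is in $X$. A link $(e,I)$ with ports $p,p'$ has four vertices $a,b,a',b'$ of its own. In the first stage of $I$, we insert $pa$, $ab$, and $bp'$. In the first stage after $I$, if there is one, we insert $aa'$ and $bb'$.

This stream has at most $8L$ vertices and $9L$ steps, and all degrees are at most 3. The graph is bipartite, because the ports of $w$ can all take the color of $w$ and every link becomes a path of odd length. Neighboring sets again give neighboring streams.

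Consider the end of stage $j$. Let $A_j$ be the number of links $(e,I)$ with $j\in I$, and let $E_j$ be the number whose interval ended earlier. We simplify the graph using Lemma A.1.

- Each ended link is removed by two applications of the pendant rule.
- Each current link becomes an edge $pp'$ when we fold $a$.
- The path of $w$ becomes a single vertex when we fold its $d_w-1$ vertices in even positions.

The result is $(V,H_j\cup X)$, up to isolated vertices. Hence the matching size of the streamed graph is
$$\mathsf{Match}(V,H_j\cup X)+2E_j+A_j+\sum_{w:\,d_w\ge1}(d_w-1).$$
The added terms do not depend on $X$, so we subtract them from the output of $\mathcal M$. ∎

It is convenient to describe schedules by *networks*. A network is a loopless directed graph whose nodes are designated as sources (with no incoming arcs), sinks (with no outgoing arcs), or inner nodes. Its *value* is the largest number of node-disjoint paths from sources to sinks.

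Suppose the slots and stages of a schedule consist of arcs on a fixed set of such nodes. Lemma A.2 turns it into a bipartite schedule with one edge for each arc. The size and the number of vertices grow by a constant factor, and $\mathsf{Match}$ equals the value plus a constant.

## 3 Lower Bounds for Approximate Differential Privacy

In this section, we prove the first three rows of Table 1. With the convention $\varepsilon/0=\infty$, let
$$\Phi(S)=\left(\frac{S\,\ln\min\{\varepsilon/\delta,\ \varepsilon S\}}{\varepsilon^2}\right)^{1/3}.$$

**Theorem 3.1.** Let $\varepsilon\in(0,1]$ and $0\le\delta\le\varepsilon/1000$, and let $\mathcal M$ be an $(\varepsilon,\delta)$-DP, $\alpha$-accurate mechanism for $f$. Set $S=\min\{T,N\}$ if $f=\mathsf{Match}$, and $S=\min\{\sqrt T,N\}$ if $f=\mathsf{Core}$. If $\varepsilon S$ exceeds a sufficiently large absolute constant, the following hold.

1. If $f=\mathsf{Match}$, then $\alpha=\Omega(\Phi(S))$, even if $\mathcal M$ handles only insertion-only streams of bipartite graphs of maximum degree 3.
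2. If $f=\mathsf{Match}$ and $\mathcal M$ is fully dynamic, then also $\alpha=\Omega\Big(\min\Big\{\frac{T^{1/3}}{\varepsilon^{2/3}},\sqrt{\frac{N}{\varepsilon\log(\varepsilon N)}}\Big\}\Big)$.
3. If $f=\mathsf{Core}$, then $\alpha=\Omega(\Phi(S))$, even if $\mathcal M$ is insertion-only.

### 3.1 Hadamard Queries in the Batch Model

Let $n=2^m$ with $m\ge1$. A dataset $y$ has one row $y_u\in\{\pm1\}^g$ for each $u\in\{0,1\}^m$. Two datasets are neighbors if they differ in one row. A *query* is a pair $(b,s)\in[g]\times\{\pm1\}^m$, and its answer is
$$z(b,s)=\sum_u\chi_s(u)\,y_u[b],\qquad\text{where }\chi_s(u)=\prod_{i=1}^m s_i^{u_i}.$$
For a fixed query, define a partial sum $z_v$ for every binary string $v$ of length at most $m$:
$$z_v=y_v[b]\ \text{ if }|v|=m,\qquad z_v=z_{v0}+s_{j+1}z_{v1}\ \text{ if }|v|=j<m.\tag{1}$$
For the empty string, $z_\emptyset=z(b,s)$.

For $0\le j\le m$, define the *width*
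$$c_j=\min\big\{2^{m-j},\ 2^{\lceil m/2-j/4\rceil+3}\big\}.$$
Then $c_m=1$. For $j<m$, the width $c_j$ is even and $c_j\le2c_{j+1}$. Moreover,
$$2^jc_j\le n,\qquad c_j\le16\sqrt n\,2^{-j/4},\qquad\sum_jc_j=O(\sqrt n).\tag{2}$$
A query is *typical* for $y$ if $|z_v|\le c_{|v|}$ for all $v$. Our graphs will answer only typical queries. The next lemma shows that this suffices for reconstruction.

**Lemma 3.2.** Let $g\ge20$, and let $\mathcal A$ be $(g/5,\,1/10)$-DP. Suppose that for every $y$, with probability at least $2/3$, algorithm $\mathcal A$ answers all queries typical for $y$ within $\beta$. Then $\beta>\sqrt n/100$.

*Proof.* Suppose $\beta\le\sqrt n/100$, and draw $y$ uniformly.

We first show that a fixed query is rarely atypical. For $|v|=j$, the sum $z_v$ consists of $2^{m-j}$ independent uniform signs. If $c_j=2^{m-j}$, then $|z_v|\le c_j$ always. Otherwise $c_j\ge8\cdot2^{m/2-j/4}$, and Hoeffding's inequality gives $\Pr[|z_v|>c_j]\le2\exp(-32\cdot2^{j/2})$. Since $2^{j/2}\ge1+j/3$,
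$$\Pr[(b,s)\text{ is atypical}]\le\sum_{j\ge0}2^{j+1}e^{-32(1+j/3)}<3e^{-32}<10^{-13}.$$

Clip the answers of $\mathcal A$ to $[-16\sqrt n,16\sqrt n]$, and call the results $\hat z(b,s)$. By (2), clipping does not increase the error on typical queries. Every answer $z=z(b,s)$ satisfies $\mathbb E z^4\le3n^2$. The Cauchy–Schwarz and Minkowski inequalities therefore give
$$\mathbb E\big[(\hat z-z)^2\,\mathbf 1_{\text{atypical}}\big]\le(16+3^{1/4})^2\,n\cdot10^{-13/2}\le10^{-4}n.\tag{3}$$

Let $\hat y_u[b]\in\{\pm1\}$ be the sign of $\frac1n\sum_s\chi_s(u)\hat z(b,s)$, with ties broken arbitrarily. Let $W$ be the number of entries in which $\hat y$ and $y$ differ. A wrong sign requires squared error at least 1, so Parseval's identity yields
$$W\le\frac1n\sum_{b,s}\big(\hat z(b,s)-z(b,s)\big)^2.$$
Let $\mathcal E$ be the event that all typical queries are answered within $\beta$. There are $gn$ queries, so (3) gives
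$$\mathbb E[W\mathbf 1_{\mathcal E}]\le g\,(\beta^2+10^{-4}n)\le2\cdot10^{-4}\,gn.$$
For a uniformly random row $u$, Markov's inequality bounds by $0.002$ the probability that $\mathcal E$ holds and $\hat y_u$ has more than $g/10$ wrong entries. Hence some fixed $u$ satisfies
$$\Pr[\operatorname{dist}(\hat y_u,y_u)\le g/10]\ge2/3-0.002,$$
where $\operatorname{dist}$ is Hamming distance.

Now obtain $y'$ from $y$ by resampling row $u$, and let $\hat y'$ be the reconstruction computed from $\mathcal A(y')$. It is independent of $y_u$, so Hoeffding's inequality gives $\Pr[\operatorname{dist}(\hat y'_u,y_u)\le g/10]\le e^{-0.32g}$. Applying privacy to each pair $(y,y')$ and averaging, we get
$$\Pr[\operatorname{dist}(\hat y_u,y_u)\le g/10]\le e^{0.2g-0.32g}+0.1<0.2,$$
a contradiction. ∎

**Definition 3.3.** A schedule with one stage $H_{b,s}$ for each query *realizes Hadamard queries for $f$ with gain $\kappa$* if there are a map $y\mapsto X(y)\subseteq F$ and numbers $\theta_{b,s}$ independent of $y$ such that:

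- $|X(y)\triangle X(y')|\le2\kappa$ whenever $y,y'$ are neighbors;
- $f(V,H_{b,s}\cup X(y))=\theta_{b,s}+\kappa\, z(b,s)/2$ whenever $(b,s)$ is typical for $y$.

**Corollary 3.4.** Let $\varepsilon\in(0,1]$, $20\le g\le3\ln(\varepsilon/\delta)$, and $\kappa=\lfloor g/(10\varepsilon)\rfloor$. If a schedule realizes Hadamard queries for $f$ with gain $\kappa$, then every $(\varepsilon,\delta)$-DP, $\alpha$-accurate algorithm for it has $\alpha>g\sqrt n/(4000\,\varepsilon)$.

*Proof.* Run the algorithm on $X(y)$, subtract $\theta_{b,s}$ from each estimate, and multiply by $2/\kappa$. With probability at least $2/3$, this answers all typical queries within $2\alpha/\kappa$.

By Lemma 2.2, the resulting algorithm is $(g/5,1/10)$-DP, because $2\kappa\varepsilon\le g/5$ and $e^{g/5}\delta/\varepsilon\le e^{-2g/15}<1/10$. Lemma 3.2 gives $\alpha>\kappa\sqrt n/200$. Finally, $\kappa\ge g/(20\varepsilon)$. ∎

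### 3.2 A Schedule for $\mathsf{Match}$

We represent a partial sum $z_v$ at depth $j$ by two bundles of $c_j$ wires. One bundle carries $(c_j+z_v)/2$ paths and the other carries $(c_j-z_v)/2$ paths. Exchanging the bundles negates the sum. To add two sums, we merge their bundles and divert a fixed number of paths to sinks, which keeps the merged bundle narrow.

**Lemma 3.5.** Suppose $2^g\le\sqrt n$. For every integer $\kappa\ge1$, some bipartite schedule realizes Hadamard queries for $\mathsf{Match}$ with gain $\kappa$, has $O(\kappa n(2^g+\log n))$ vertices, and has size $O(\kappa gn^{3/2})$.

*Proof.* Since $\mathsf{Match}$ is additive over disjoint copies, it suffices to treat $\kappa=1$. We describe the schedule by networks.

**Sources and slots.** Each row $u$ has a source $p_u$ and $2^g$ *selector* nodes $(u,a)$, one for each $a\in\{\pm1\}^g$. The slots are the arcs $p_u\to(u,a)$, and
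$$X(y)=\{p_u\to(u,y_u):u\in\{0,1\}^m\}.$$
Changing a row changes two slots.

**Boxes.** For every string $v$ of length $j\le m$ and every $\sigma\in\{\pm1\}$, there is a *box* $[v,\sigma]$ with $c_j$ *exit* nodes. If $j<m$, the box also contains:

- two *banks*, numbered 0 and 1, of $c_{j+1}$ entry nodes each;
- $d_j=c_{j+1}-c_j/2$ sinks, called *drains*;
- an arc from every entry to every exit and every drain, present in all stages.

The number $d_j$ is a nonnegative integer. The exits of $[\emptyset,+1]$ are sinks as well. All nodes not declared to be sources or sinks are inner nodes, including the exits of $[\emptyset,-1]$.

**Stage $(b,s)$.** Each selector $(u,a)$ has an arc to the unique exit of $[u,a[b]]$. For every box $[v,\sigma]$ with $|v|=j<m$, arcs join

- the exits of $[v0,\sigma]$ one-to-one to its bank 0, and
- the exits of $[v1,\sigma s_{j+1}]$ one-to-one to its bank 1.

In each case, the $i$th exit is joined to the $i$th entry. We call these two boxes the children of $[v,\sigma]$.

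**Value.** Fix $y$ and a typical query $(b,s)$. Every box of positive depth is a child of exactly one box. The boxes therefore form two trees, rooted at $[\emptyset,+1]$ and $[\emptyset,-1]$, each with $2^j$ boxes at depth $j$. Each source and each selector has one outgoing arc, so the network splits into two disjoint parts, one for each tree.

We prove the following by induction from the leaves, for every box $[v,\sigma]$ at depth $j$.

> Exactly $(2^{m-j}+\sigma z_v)/2$ sources feed the subtree of $[v,\sigma]$. They can all be routed on disjoint paths so that one path ends at each drain of the subtree, and the remaining paths, of which there are $(c_j+\sigma z_v)/2$, end at exits of $[v,\sigma]$.

For $j=m$, the source $p_v$ feeds $[v,\sigma]$ exactly when $\sigma=z_v$, as claimed. For $j<m$, the count of sources follows from (1). By induction, the number of paths arriving at the entries of the box is
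$$\frac{c_{j+1}+\sigma z_{v0}}2+\frac{c_{j+1}+\sigma s_{j+1}z_{v1}}2=c_{j+1}+\frac{\sigma z_v}2=d_j+\frac{c_j+\sigma z_v}2.$$
The last term is an integer, and it lies in $[0,c_j]$ because the query is typical. We can thus extend $d_j$ of the paths to the drains and the others to distinct exits. This completes the induction.

In the tree of $[\emptyset,+1]$, this routing takes all $(n+z(b,s))/2$ sources to sinks. In the tree of $[\emptyset,-1]$, it uses all $\sum_{j<m}2^jd_j$ sinks. It is therefore optimal in both parts, and the value of the network is
$$\sum_{j<m}2^jd_j+\frac n2+\frac{z(b,s)}2.$$

**Size.** Each of the $2^{j+1}$ boxes at depth $j<m$ has at most $5c_{j+1}$ nodes and at most $4c_{j+1}^2$ internal arcs. By (2), there are $O(n2^g+n\log n)$ nodes and $O(n^{3/2})$ internal arcs in total. The slots and the other arcs of the first stage number $O(n2^g+n\log n)$.

Order the stages by $b$. For each $b$, enumerate $s$ as a binary counter in which $s_1$ changes most often. Then $s_j$ changes at most $2^{m-j+1}$ times for each $b$, including the reset of the counter. A change of $s_j$ redirects only the arcs leaving the $2^j$ boxes of depth $j$ whose strings end in 1. This takes $2^jc_j$ deletions and equally many insertions. The total cost of changing $s$ is at most
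$$g\sum_{j=1}^m2^{m-j+1}\cdot2^{j+1}c_j=4gn\sum_{j=1}^mc_j=O(gn^{3/2}).$$
Each change of $b$ redirects at most $n2^g\le n^{3/2}$ selector arcs. The size of the schedule is therefore $O(gn^{3/2})$. ∎

### 3.3 A Schedule for $\mathsf{Core}$

As in [AHSS], each query is read from the degree of $v^*$ in a dense subgraph, and old queries are retired by raising the degree threshold. Since only typical queries must be answered, the threshold needs to rise by only $O(\kappa\sqrt n)$ per query.

**Lemma 3.6.** Suppose $2^g\le\sqrt n$. For every integer $\kappa\ge1$, some increasing schedule with $O(\kappa gn^{3/2})$ vertices realizes Hadamard queries for $\mathsf{Core}$ with gain $\kappa$.

*Proof.* Number the queries $t=1,\dots,gn$. Let $h=\kappa c_0/2$, and let $\theta_t=\kappa n+(2h+2)t$ for $t\ge0$. The vertices are:

- the vertex $v^*$;
- an ordered set $K$ of $\theta_{gn}+h+1$ vertices, which forms a clique in every stage;
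- a selector $(u,a,i)$ for each row $u$, each $a\in\{\pm1\}^g$, and each $i\in[\kappa]$.

By (2), there are $O(\kappa gn^{3/2})$ vertices. The slots join $v^*$ to the selectors, and $X(y)$ joins $v^*$ to all selectors of the form $(u,y_u,i)$. Changing a row changes $2\kappa$ slots.

Let $(b,s)$ be query $t$, and let $Q_t=\{(u,a,i):a[b]\chi_s(u)=1\}$. Stage $t$ adds the missing edges from $v^*$ to the first $\theta_t-\kappa n/2$ vertices of $K$. It also adds the missing edges from each selector in $Q_t$ to the first $\theta_t+h$ vertices of $K$. The number of neighbors of $v^*$ in $K\cup Q_t$ is then
$$\rho=\theta_t-\frac{\kappa n}2+\kappa\,\frac{n+z(b,s)}2=\theta_t+\frac{\kappa\, z(b,s)}2.$$

If the query is typical, then $|\rho-\theta_t|\le h$. The subgraph induced by $K\cup Q_t\cup\{v^*\}$ then has minimum degree $\rho$, so $\mathsf{Core}\ge\rho$.

Every selector outside $Q_t$ has degree at most $\theta_{t-1}+h+1=\theta_t-h-1<\rho$. A subgraph of minimum degree greater than $\rho$ contains no such selector, so it cannot contain $v^*$. Hence $\mathsf{Core}=\rho$. ∎

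### 3.4 Proof of Theorem 3.1

Let $C$ be a sufficiently large absolute constant. For Items 1 and 3, set
$$g=\Big\lfloor\min\Big\{3\ln\frac\varepsilon\delta,\ \frac14\log_2(\varepsilon S)\Big\}\Big\rfloor,\qquad\kappa=\Big\lfloor\frac g{10\varepsilon}\Big\rfloor,$$
and let $n$ be the largest power of two with $Cg^2n^{3/2}\le\varepsilon S$. Since $\delta\le\varepsilon/1000$ and $\varepsilon S$ is large, we have $g\ge20$ and $g=\Theta(\ln\min\{\varepsilon/\delta,\varepsilon S\})$. Also $\sqrt n=\Theta((\varepsilon S/g^2)^{1/3})$, so $\sqrt n\ge(\varepsilon S)^{1/4}\ge2^g$.

These choices give $\kappa gn^{3/2}\le S/C$. The schedule of Lemma 3.5 thus has size at most $S/9$, and Item 2 of Lemma 2.4 applies. The schedule of Lemma 3.6 has at most $S\le N$ vertices. It is increasing, so its size is at most $S^2\le T$, and Item 1 of Lemma 2.4 applies. In both cases, Corollary 3.4 yields
$$\alpha=\Omega\Big(\frac{g\sqrt n}\varepsilon\Big)=\Omega\Big(\big(Sg/\varepsilon^2\big)^{1/3}\Big)=\Omega(\Phi(S)).$$

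For Item 2, take $g=20$ and $\kappa=\lfloor2/\varepsilon\rfloor$. Let $n$ be the largest power of two with $Cn^{3/2}\le\varepsilon T$ and $Cn\log n\le\varepsilon N$. For large $\varepsilon S$, we have $\sqrt n\ge2^g$. The schedule of Lemma 3.5 has size at most $T$ and at most $N$ vertices. Item 1 of Lemma 2.4 and Corollary 3.4 give $\alpha=\Omega(\sqrt n/\varepsilon)$, which is the stated bound. ∎

## 4 Lower Bounds for Pure Differential Privacy

In this section, we prove the last two rows of Table 1.

**Theorem 4.1.** For every $\gamma>0$, there is a constant $Z_\gamma$ with the following property. Let $\varepsilon\in(0,1]$, and let $\mathcal M$ be an $(\varepsilon,0)$-DP, $\alpha$-accurate mechanism for $f$. In each of the following cases, $Z\ge Z_\gamma$ implies $\alpha\ge Z^{1-\gamma}/\varepsilon$.

1. $f\in\{\mathsf{Match},\mathsf{CC}\}$, the mechanism is fully dynamic, and $Z=\min\{\sqrt{\varepsilon T},\varepsilon N\}$.
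2. $f=\mathsf{Match}$, the mechanism handles insertion-only streams of bipartite graphs of maximum degree 3, and $Z=\sqrt{\varepsilon\min\{T,N\}}$.

### 4.1 Reed–Muller Codewords in the Batch Model

Let $r\ge2$ and $q=2^g\ge4$. Let $\mathcal P$ be the set of polynomials over $\mathbb F_q$ in $r$ variables of total degree at most $q-2$. Distinct members of $\mathcal P$ define distinct functions on $\mathbb F_q^r$, and
$$\ln|\mathcal P|=\binom{q-2+r}{r}\ln q\ge\frac{q^r\ln q}{2\cdot r!}.\tag{4}$$

Let $\tau_1,\dots,\tau_g:\mathbb F_q\to\mathbb F_2$ be the coordinate maps for a basis of $\mathbb F_q$ over $\mathbb F_2$. We have $\sum_{x\in\mathbb F_q}x^i=0$ for $0\le i\le q-2$, so every $P\in\mathcal P$ sums to zero on every line. Consequently, for each line $\ell$ through a point $w$,
$$\tau_b(P(w))=\sum_{u\in\ell\setminus\{w\}}\tau_b(P(u))\pmod 2.\tag{5}$$
There are $R=(q^r-1)/(q-1)\ge q^{r-1}$ lines through $w$, and they are disjoint apart from $w$.

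**Lemma 4.2.** Let $f\in\{\mathsf{Match},\mathsf{CC}\}$, and let $\kappa\ge1$ be an integer. There is a schedule with $O(\kappa q^{r+1})$ vertices, size $O(\kappa gq^{2r})$, and a stage $H_{b,w}$ for every $b\in[g]$ and $w\in\mathbb F_q^r$, with the following property. Every $P\in\mathcal P$ has a set $X(P)$ of $2\kappa q^r$ slots such that
$$f(V,H_{b,w}\cup X(P))=\theta_{b,w}+\kappa R\cdot\mathbf 1[\tau_b(P(w))=1],$$
where $\theta_{b,w}$ does not depend on $P$. For $f=\mathsf{Match}$, the schedule is bipartite.

*Proof.* Both statistics are additive over disjoint copies, so we may assume $\kappa=1$. We begin with a schedule of networks.

**Nodes and slots.** There are sources $p_1,\dots,p_R$ and sinks $t_1,\dots,t_R$. For all $u\in\mathbb F_q^r$, $a\in\mathbb F_q$, and $c\in\mathbb F_2$, there are inner nodes $\mathsf{in}(u,c)$, $\mathsf{mid}(u,a,c)$, and $\mathsf{out}(u,c)$. The slots are the arcs $\mathsf{in}(u,c)\to\mathsf{mid}(u,a,c)$. The set $X(P)$ consists of those with $a=P(u)$.

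**Stage $(b,w)$.** The stage contains all arcs $\mathsf{mid}(u,a,c)\to\mathsf{out}(u,c+\tau_b(a))$. For each $i\in[R]$, list the points other than $w$ on the $i$th line through $w$ as $u_1,\dots,u_{q-1}$. The stage also contains the arcs
$$p_i\to\mathsf{in}(u_1,0),\qquad\mathsf{out}(u_j,c)\to\mathsf{in}(u_{j+1},c),\qquad\mathsf{out}(u_{q-1},1)\to t_i,$$
for all $j\le q-2$ and $c\in\mathbb F_2$.

**Matching.** With the slots $X(P)$, the network is acyclic and all out-degrees are at most 1. The parts belonging to different lines are disconnected from each other. Passing through the nodes of $u$ adds $\tau_b(P(u))$ to the bit $c$. By (5), the unique maximal path from $p_i$ ends at $t_i$ exactly when $\tau_b(P(w))=1$. The value of the network is $R$ in that case and 0 otherwise. Lemma A.2 now gives the schedule for $\mathsf{Match}$.

**Components.** Forget the directions of the arcs. An acyclic digraph with out-degrees at most 1 becomes a forest, in which two nodes are connected exactly when their maximal paths end at the same node. The number of edges does not depend on $P$, so neither does the number of components.

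Now add the edges $\{p_i,t_i\}$, for all $i\in[R]$, to every stage. If $\tau_b(P(w))=1$, each of them closes a cycle. Otherwise, they reduce the number of components by exactly $R$. This gives the schedule for $\mathsf{CC}$.

**Size.** There are $O(q^{r+1})$ nodes, slots, and arcs in the first stage. Order the stages by $b$. Changing $b$ costs $O(q^{r+1})$ updates and happens fewer than $g$ times. Changing $w$ costs $O(q^r)$ updates and happens fewer than $gq^r$ times. ∎

### 4.2 Proof of Theorem 4.1

Fix $r\ge2$ with $3/(r+2)<\gamma$. Let $\kappa=\lfloor1/\varepsilon\rfloor$, and let $q$ be the largest power of two with $q^{r+2}\le Z$. If $Z_\gamma$ is large enough, then $\ln q\ge6\cdot r!$, and the schedule of Lemma 4.2 satisfies $|V|\le Z/\varepsilon$ and $9L\le Z^2/\varepsilon$. In each case of the theorem, the corresponding item of Lemma 2.4 gives an $(\varepsilon,0)$-DP, $\alpha$-accurate algorithm for this schedule.

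Suppose $\alpha<\kappa R/2$. On input $X(P)$, rounding the estimates recovers all the bits $\tau_b(P(w))$, and hence $P$, with probability at least $2/3$.

The set $X(P)$ differs from $\emptyset$ in $2\kappa q^r$ slots. By Lemma 2.2, on input $\emptyset$ the same procedure outputs $P$ with probability at least $\frac23e^{-2q^r}$. Summing over $P\in\mathcal P$ and using (4), we obtain
$$1\ge\tfrac23\,e^{-2q^r}|\mathcal P|\ge\tfrac23\,e^{q^r},$$
a contradiction. Therefore
$$\alpha\ge\frac{\kappa R}2\ge\frac{q^{r-1}}{4\varepsilon}\ge\frac{Z^{1-3/(r+2)}}{2^{r+1}\varepsilon}\ge\frac{Z^{1-\gamma}}\varepsilon,$$
where the last step holds for large $Z_\gamma$. ∎

## 5 Upper Bounds

Most upper bounds in Table 1 come from [RS, AHSS]. This section derives two more from known mechanisms. The first shows that Item 1 of Theorem 3.1 is tight up to a constant factor.

**Theorem 5.1.** Let $T$ be sufficiently large, $N\ge T$, $T^{-1/2}\le\varepsilon\le1$, and $T^{-10}\le\delta\le\varepsilon^2/1000$. The optimal error of an $(\varepsilon,\delta)$-DP mechanism for $\mathsf{Match}$ is
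$$\Theta\Big(\big(T\ln(1/\delta)/\varepsilon^2\big)^{1/3}\Big).$$
This holds for insertion-only and for fully dynamic streams. It also holds under item-level privacy, where neighboring streams may differ in all updates of one edge.

*Proof.* The lower bound follows from Theorem 3.1, since $\ln(\varepsilon/\delta)\ge\frac12\ln(1/\delta)$ and $\ln(\varepsilon T)\ge\frac1{20}\ln(1/\delta)$.

For the upper bound, we recompute periodically as in [JRSS], using the noise of Dagan and Kur [DK, Theorem 1.1]. For $\varepsilon\le1$ and $\exp(-k/(\log^2k\,(\log\log k)^4))\le\delta\le1/2$, they answer $k$ sensitivity-1 queries with $(\varepsilon,\delta)$-DP by adding i.i.d. noise whose magnitude is always $O(\sqrt{k\ln(1/\delta)}/\varepsilon)$.

Take $k=\lceil(\varepsilon T)^{2/3}/\ln^{1/3}(1/\delta)\rceil$, which meets their condition for large $T$. Release a noisy value of $\mathsf{Match}(G_t)$ once every $\lceil T/k\rceil$ steps, starting at $t=1$, and repeat the latest value in between. On item-level neighbors, the graphs differ in at most one edge at every time, so the queries have sensitivity 1. Each update changes $\mathsf{Match}$ by at most 1, so the error is at most $\lceil T/k\rceil+O(\sqrt{k\ln(1/\delta)}/\varepsilon)$, as required. ∎

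The second bound is the pure version of the threshold approach of [FHO, AHSS].

**Theorem 5.2.** Let $S=\min\{T,N\}$ and $1/S\le\varepsilon\le1$. There is an insertion-only $(\varepsilon,0)$-DP mechanism for $\mathsf{Match}$ with error $O(\sqrt{S/\varepsilon}\,\log (2T))$.

*Proof.* The $\mathsf{AboveThreshold}$ algorithm [DR, Section 3.6] is $(\varepsilon',0)$-DP on $T$ sensitivity-1 queries. Let $\eta=8\ln(2T/\beta)/\varepsilon'$. With probability at least $1-\beta$, it halts only at a value that is at least its threshold minus $\eta$, and it continues only at values that are at most its threshold plus $\eta$.

Let $k=\lceil\sqrt{\varepsilon S}\rceil$. Run $k$ copies on the values $\mathsf{Match}(G_t)$, with thresholds $iS/k$ for $i\in[k]$, and with $\varepsilon'=\varepsilon/k$ and $\beta=1/(3k)$. Output the largest threshold whose copy has halted, or 0 if there is none. Privacy follows by composition. The values are nondecreasing and lie in $[0,S]$, so with probability at least $2/3$ the error never exceeds $S/k+\eta$. ∎

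## A Useful Facts about Matchings

Both lemmas are standard. The first consists of the reduction rules of Karp and Sipser [KS].

**Lemma A.1.** In a bipartite graph, each of the following operations preserves bipartiteness and decreases $\mathsf{Match}$ by exactly 1.

- *Pendant rule:* delete a vertex of degree 1 together with its neighbor.
- *Folding:* delete a vertex of degree 2 and identify its two neighbors.

*Proof.* Two neighbors of the same vertex have the same color, so bipartiteness is preserved. Let $w$ be the vertex of degree 1 or 2. Some maximum matching covers $w$: if $w$ is uncovered, rematch one of its neighbors to it. Removing the edge at $w$ from this matching leaves a matching of the reduced graph. Conversely, every matching of the reduced graph lifts to one that leaves $w$ and one of its neighbors uncovered, so it extends by one edge. ∎

**Lemma A.2.** Given a network with $\iota$ inner nodes, form a bipartite graph $B$ as follows. It has a left vertex $w^+$ for each non-sink $w$ and a right vertex $w^-$ for each non-source $w$. It has an edge $w^+x^-$ for each arc $w\to x$, and an edge $w^+w^-$ for each inner node $w$. Then $\mathsf{Match}(B)$ equals $\iota$ plus the value of the network.

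*Proof.* The edges $w^+w^-$ form a matching $M_0$ of size $\iota$ that misses exactly the sources and the sinks. Its augmenting paths correspond to source-to-sink paths of the network, and this correspondence preserves disjointness. Augmenting along $p$ disjoint paths gives a matching of size $\iota+p$. Conversely, the symmetric difference of $M_0$ and a maximum matching contains $\mathsf{Match}(B)-\iota$ disjoint augmenting paths. ∎
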